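\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{The doubly slice problem for stable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the doubly slice problem for stable knots, the $n$-knots whose infinite cyclic cover is $r$-connected with $3r\geq n+1\geq 6$. Such a knot is doubly slice if and only if a stable homotopy refinement of its Blanchfield form is hyperbolic. We give a complete set of double concordance invariants for these knots, and show that $K\#K\#K\#K$ is doubly slice for every even-dimensional stable knot $K$. For every $n\geq4$ we construct infinitely many knots with group $\Z$ that are strongly algebraically doubly slice but not doubly slice. We also find obstructions arbitrarily deep in the derived series. These examples answer questions of Orson and Powell.
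\end{abstract}

\maketitle

\section{Introduction}

We work with topological manifolds and locally flat embeddings. An $n$-knot $K\subset S^{n+2}$ is \emph{doubly slice} if it bounds two slice discs whose union is unknotted in $S^{n+3}$. The \emph{double concordance group} $\DC_n$ is the quotient of the monoid of $n$-knots by the doubly slice ones. So $K$ vanishes in $\DC_n$ when $K\#J$ is doubly slice for some doubly slice $J$.

Kervaire and Levine determined which high-dimensional knots are slice \cite{Ker,Lev69}. Their method discards the homology of the infinite cyclic cover away from the middle dimension, and double sliceness does not permit this. Accordingly, the known algebraic characterisations of doubly slice knots concern knots that have no such homology to begin with: the simple odd-dimensional knots \cite{Sum,Kea75}, and the $\Z$-torsion free simple $2q$-knots with $q\geq5$ \cite{Kea84}. For other knots there are obstructions \cite{Lev83,Rub83,Rub88,Ors,OP}.

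An $n$-knot with exterior $X_K$ is \emph{stable} if $\pi_i(X_K)\cong\pi_i(S^1)$ for $i\leq r$, where $3r\geq n+1\geq 6$. These are the knots that Farber classified up to isotopy \cite{Far}. They can have nontrivial Alexander modules in about $n/3$ degrees, joined to one another by stable homotopy classes.

To every knot we associate a \emph{stable Blanchfield form} $\delta_K$ on the suspension spectrum of its infinite cyclic cover. It gives an involution $*$ on the ring $R=R_K$ of equivariant stable self-maps of that cover. Call an idempotent $e$ \emph{hyperbolic} if $e+e^*=1$, and write $R_p$ for the $p$-adic completion of $R$. Here is the main result.

\begin{theorem}\label{thm:main}
For a stable knot $K$ the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $K$ is doubly slice.
\item The form $\delta_K$ is hyperbolic; that is, $R$ contains a hyperbolic idempotent.
\item There is a hyperbolic idempotent $e\in R\otimes\Q$ that, for each prime $p$, is conjugate in $R_p\otimes\Q$ to a hyperbolic idempotent of $R_p$.
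\end{enumerate}
\end{theorem}

For a given $e$, the condition in (3) is automatic at all but finitely many primes. The connectivity hypothesis is optimal when $n\equiv2\pmod 3$ and $n\geq 11$ (Proposition~\ref{prop:sharp}).

In Section~\ref{sec:arith} we extract from $\delta_K$ homomorphisms $w_Y\colon\DC_n\to W_Y$. Here $Y$ runs through the self-dual indecomposable $p$-adic summands of finite spectra with a $\Z$-action, for all primes $p$, and $W_Y$ is a Witt group of a finite field. Its order is at most four.

\begin{theorem}\label{thm:dc}
Let $K$ be a stable $n$-knot.
\begin{enumerate}[leftmargin=*]
\item $K$ vanishes in $\DC_n$ if and only if $w_Y(K)=0$ for every $Y$ and, when $n$ is odd, the rational Blanchfield pairing of $K$ is hyperbolic.
\item If $n$ is even, or if the rational Blanchfield pairing of $K$ is hyperbolic, then $K\#K\#K\#K$ is doubly slice.
\end{enumerate}
\end{theorem}

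Applied to $K\#-K'$, point (1) classifies stable knots up to double concordance. Point (2) is the counterpart of Kervaire's theorem that even-dimensional knots are slice.

Orson and Powell pose three questions in \cite[\S1]{OP}. The first asks, among other things, whether algebraic double sliceness suffices for knots with group $\Z$. The second asks for examples, in dimensions $n\not\equiv1\pmod4$ and with metabelian group, that escape both the abelian obstructions and those of Ruberman. The next theorem answers the former negatively, and supplies the examples for every $n\geq4$.

\begin{theorem}\label{thm:examples}
For each $n\geq4$ there are $n$-knots $K_1,K_2,\dots$ with group $\Z$ such that:
\begin{enumerate}[leftmargin=*]
\item No connected sum of one or more distinct $K_i$ vanishes in $\DC_n$.
\item Each $K_i$ is strongly algebraically doubly slice in the sense of \cite{OP}.
\end{enumerate}
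\end{theorem}

In particular, Orson's homomorphism from $\DC_n$ to a double $L$-group \cite{Ors} has infinitely generated kernel. The third question asks whether the derived series can be exploited beyond the metabelian level. It can.

\begin{theorem}\label{thm:derived}
Let $n=4\ell-3>1$ and $k\geq1$. There are $n$-knots $K$ and $J$ with the same group $\pi$, and a $\Z[\pi/\pi^{(k)}]$-homology equivalence $X_K\to X_J$ that is the identity on the boundary, such that $J$ is doubly slice and $K$ is not.
\end{theorem}

\subsection*{Stable homotopy theory, surgery and earlier work}
The use of stable homotopy theory to study knots is due to Farber, and $\delta_K$ is the analogue, for the infinite cyclic cover, of his homotopy Seifert pairing \cite{Far}. Richter studied knots with group $\Z$ through the homotopy theory of the boundary inclusion \cite{Ric}. For simple even-dimensional knots, Hillman recast Farber's invariants as a hermitian form in an additive category \cite{Hil}, and Kearton found mod $2$ obstructions to double sliceness when $n\geq10$ \cite{Kea85}. These obstructions are the closest precedent for Theorem~\ref{thm:examples}.

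Ruberman showed that double sliceness is largely a homotopy-theoretic matter in even dimensions \cite{Rub88}, and our use of surgery is of the same standard kind. The step particular to this paper is to build the homotopy types of the two slice disc exteriors from a stable splitting. It rests on Lemma~\ref{lem:hopf}, which uses the invertibility of $1-t$ to recover the boundary inclusion from the form.

The algebra uses the identity $z+z^*=1$ for $z=(1-t)^{-1}$, as in \cite{Ors}, and the reduction theory of Quebbemann, Scharlau and Schulte \cite{QSS}. Arithmetic methods were applied to double sliceness of simple odd-dimensional knots by Bayer-Fluckiger and Stoltzfus \cite{BFS}. Theorem~\ref{thm:derived} combines the construction of \cite{OP} with Stallings' theorem on the lower central series. For classical knots, obstructions at every depth are due to Kim \cite{Kim}.

\subsection*{Further questions}
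We do not solve the doubly slice problem outside the stable range, and we do not treat the second question of \cite{OP} for $n=2,3$. Our invariants are defined for all knots, which suggests the following.

\begin{question}
Does every even-dimensional knot have finite order in $\DC_n$?
\end{question}

\begin{question}
Which invariants must be added to those of Theorem~\ref{thm:dc} to classify all knots with group $\Z$ up to double concordance?
\end{question}

\section{Conventions and preliminary results}

Throughout, $n\geq2$ and $\Lambda=\Z[t,t^{-1}]$. Finitely generated projective $\Lambda$-modules are free \cite{Swa}. A $\Lambda$-module has \emph{type K} if it is finitely generated and $1-t$ acts invertibly. Such a module is annihilated by a polynomial $f$ with $f(1)=\pm1$. It has finite rank and finite $\Z$-torsion, and its reduction modulo any positive integer is finite. If it is $\Z$-torsion free, it has projective dimension at most one \cite{Lev77}.

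\subsection{Spaces and spectra with a $\Z$-action}
A \emph{$\Z$-space} is a based space with a based action of $\Z=\langle t\rangle$, and a \emph{$\Z$-spectrum} is a spectrum with a $\Z$-action. An equivariant map is an equivalence if it is an ordinary weak equivalence. We use CW models on which the action is free away from the base point, and write $[A,B]$ for equivariant homotopy classes. The action of $t$ is an equivariant self-map of every object, and it commutes with all maps. An object has \emph{type K} if it has a model with finitely many orbits of cells and its reduced homology has type K.

Give $S^k$ the trivial action and put $\pi_k^\Z(B)=[S^k,B]$. The self-map $t$ induces the identity on this group. There is an exact sequence
\begin{equation}\label{eq:wang}
0\to\pi_{k+1}(B)/(1-t)\to\pi_k^\Z(B)\to\pi_k(B)^{t}\to0,
\end{equation}
and similarly for pairs. For a $\Z$-spectrum $A$ with homotopy orbits $A_{h\Z}$, we have $\pi^\Z_k(A)\cong\pi_{k+1}(A_{h\Z})$. If $A$ has type K then $A_{h\Z}$ is contractible, so
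\begin{equation}\label{eq:orth}
[S^k,A]=0=[A,S^k]\qquad\text{for all }k.
\end{equation}

The mapping torus $T(B)$ of a $\Z$-space contains a circle as a retract. Conversely, given a space $Y$ with a retraction onto a circle, let $\ol Y$ be its infinite cyclic cover with the preimage of the circle collapsed. These constructions are mutually inverse up to equivalence. In particular, a based self-homotopy equivalence of a complex determines a $\Z$-space.

For an $n$-knot $K$, let $M_K=X_K\cup (D^{n+1}\times S^1)$. Take the circle to be a meridian in $\partial X_K$. The inclusion of $\partial X_K=S^n\times S^1$ defines a class
\[
\phi_K\in\pi_n^\Z(\ol X_K)
\]
with mapping cone $\ol M_K$. Since $X_K$ is a homology circle, $\ol X_K$ has type K. For a connected sum, $\ol X_{K\#J}\simeq\ol X_K\vee\ol X_J$ and $\phi_{K\#J}=\phi_K+\phi_J$.

\subsection{Surgery with fundamental group $\Z$}

\begin{lemma}\label{lem:split}
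Suppose that $Z=Y_+\cup_NY_-$ and $N$ satisfy Poincar\'e duality with $\Lambda$ coefficients, and that the Mayer--Vietoris boundary takes $[Z]$ to $[N]$. Then both pairs $(Y_\pm,N)$ satisfy Poincar\'e duality with $\Lambda$ coefficients.
\end{lemma}

\begin{proof}
Cap product maps the cohomology sequence of $(Z,N)$ to the Mayer--Vietoris homology sequence. By the five lemma, the direct sum of the two maps $H^*(Y_\pm,N;\Lambda)\to H_{\dim Z-*}(Y_\pm;\Lambda)$ is an isomorphism. Hence each of them is.
\end{proof}

\begin{lemma}\label{lem:surgery}
Let $J$ be a slice knot of dimension $d-3\geq3$. Let $(Y,M_J)$ be a finite $d$-dimensional Poincar\'e pair such that the meridian $S^1\to Y$ induces isomorphisms on $\pi_1$ and on integral homology. Then $Y$ is homotopy equivalent, relative to $M_J$, to a compact manifold with boundary $M_J$.
\end{lemma}

\begin{proof}
A slice disc exterior for $J$ is an orientable homology circle, so it is stably parallelisable. Thus $M_J$ has a framing in which it bounds over $S^1$. The map $Y\to S^1$ is a homology equivalence, so it is an isomorphism on framed bordism. Hence $M_J$ bounds over $Y$. This gives a normal map to $Y$ that is the identity on the boundary. It has degree one, since $H_d(Y,M_J)\cong H_{d-1}(M_J)$.

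Its surgery obstruction lies in $L_d(\Lambda)\cong L_d(\Z)\oplus L_{d-1}(\Z)$. Every element of this group is the obstruction of a normal map to $S^1\times D^{d-1}$ that is a homeomorphism on the boundary \cite{Sha,KS}. Make our normal map the identity over a collar of $M_J$, and insert such a map over a neighbourhood of a meridian in the collar. We can cancel the obstruction in this way, and the result follows from \cite{Wal}.
\end{proof}

\section{The stable Blanchfield form}

\subsection{Forms on spectra}
A \emph{form} is a $\Z$-spectrum $A$ of type K together with a class $\delta\in\pi^\Z_{n+1}(A\wedge A)$ that is fixed by the switch map. The functor
\[
E\longmapsto\pi^\Z_{n+1}(E\wedge A)=\pi_{n+2}((E\wedge A)_{h\Z})
\]
is represented by a $\Z$-spectrum $DA$, the equivariant Spanier--Whitehead dual. Its cellular chain complex is the $\Lambda$-dual $C^{n+2-*}(A)$. So $\delta$ is the same thing as a map $DA\to A$. We call the form \emph{nonsingular} if this map is an equivalence, which can be checked on chain complexes.

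\begin{definition}
A form $(A,\delta)$ is \emph{hyperbolic} if there is an equivalence $(f_+,f_-)\colon A\to A_+\vee A_-$ with $(f_\pm\wedge f_\pm)\delta=0$.
\end{definition}

For example, $A\vee DA$ carries a standard nonsingular hyperbolic form $H(A)$.

A nonsingular form defines an involution on the ring $R=[A,A]$ by the rule $(f^*\wedge1)\delta=(1\wedge f)\delta$. Then $(f\wedge g)\delta=(fg^*\wedge1)\delta$. Idempotents of spectra split, so $\delta$ is hyperbolic exactly when some idempotent $e$ satisfies $ee^*=0=(1-e)(1-e^*)$. This is equivalent to $e+e^*=1$. Since $(t\wedge t)\delta=\delta$, we have $t^*=t^{-1}$. Therefore the central element $z=(1-t)^{-1}$ satisfies
\begin{equation}\label{eq:half}
z+z^*=1.
\end{equation}

Let $B$ be a $\Z$-space of type K, let $\phi\in\pi_n^\Z(B)$, and let $C_\phi$ be the mapping cone. By \eqref{eq:orth} there is a unique stable retraction $\rho\colon C_\phi\to B$, and a unique stable section $\sigma\colon S^{n+1}\to C_\phi$ of the collapse map. With $\Delta$ the reduced diagonal of $C_\phi$, define a form on $\Sigma^\infty B$ by
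\[
\delta(\phi)=(\rho\wedge\rho)\circ\Delta\circ\sigma .
\]
Uniqueness of $\rho$ and $\sigma$ gives $\delta(f\phi)=(f\wedge f)\delta(\phi)$ for maps $f$ between $\Z$-spaces of type K. In particular $\delta(0)=0$. On a wedge $B\vee B'$, the pinch map $C_{\phi+\phi'}\to C_\phi\vee C_{\phi'}$ shows that $\delta(\phi+\phi')=\delta(\phi)\oplus\delta(\phi')$.

\begin{lemma}\label{lem:pd}
The form $\delta(\phi)$ is nonsingular if and only if $T(C_\phi)$ satisfies Poincar\'e duality with $\Lambda$ coefficients.
\end{lemma}

\begin{proof}
Put $A=\Sigma^\infty B$. Stably $(C_\phi)_+\simeq S^0\vee A\vee S^{n+1}$, and $\sigma$ represents the fundamental class of $T(C_\phi)$. Cap product with this class is the chain map determined by the image of $\sigma$ under the diagonal. The components of this image that pair $A$ with a sphere vanish by \eqref{eq:orth}. Those that pair spheres are the same as for $S^1\times S^{n+1}$, by the counit property of the diagonal and for degree reasons. The remaining component is $\delta(\phi)$.
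\end{proof}

\begin{definition}
The \emph{stable Blanchfield form} of $K$ is the nonsingular form $\delta_K=\delta(\phi_K)$ on $A_K=\Sigma^\infty\ol X_K$. We put $R_K=[A_K,A_K]$.
\end{definition}

\begin{proposition}\label{prop:obstruct}
If $K$ is any doubly slice knot, then $\delta_K$ is hyperbolic.
\end{proposition}

\begin{proof}
Let $W_\pm$ be the exteriors of complementary slice discs. As $W_+\cup_{X_K}W_-\simeq S^1$, the inclusions give an equivalence $A_K\simeq\Sigma^\infty\ol W_+\vee\Sigma^\infty\ol W_-$. Each inclusion extends over $M_K=\partial W_\pm$. So it kills $\phi_K$, and hence $\delta_K$.
\end{proof}

\begin{proposition}\label{prop:realise}
Let $n\geq4$, let $B$ be a simply connected $\Z$-space of type K, and suppose that $\delta(\phi)$ is nonsingular. Then $(B,\phi)\simeq(\ol X_K,\phi_K)$ for some $n$-knot $K$ with group $\Z$.
\end{proposition}

\begin{proof}
We have $T(C_\phi)\simeq T(B)\cup(D^{n+1}\times S^1)$. By Lemmas~\ref{lem:pd} and~\ref{lem:split}, $(T(B),S^n\times S^1)$ is a Poincar\'e pair. Lemma~\ref{lem:surgery}, with $J$ trivial, replaces it by a manifold $X$. Then $X\cup(S^n\times D^2)$ is a homotopy sphere, hence a sphere, and we take $K=S^n\times0$.
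\end{proof}

\subsection{The stable range}
For the rest of this section, assume that $3r\geq n+1\geq6$.

\begin{lemma}\label{lem:desusp}
Let $(A,\delta)$ be a nonsingular form with $A$ $r$-connected. Then the equivariant cohomology of $A$, with any coefficients, vanishes above degree $n+1-r$. Every wedge summand of $A$ has the form $\Sigma^\infty B$, where $B$ is an $r$-connected $\Z$-space of type K that is an equivariant suspension.
\end{lemma}

\begin{proof}
The spectrum $A$ has a model with cells of dimension at least $r+1$. So $A\simeq DA$ has a model with cells of dimension at most $n+1-r$, which proves the first claim. It follows that the chain complex of a summand is equivalent to a finitely generated projective, hence free, complex in degrees $r+1,\dots,n+1-r$. By the Hurewicz theorem, the summand has a finite model with cells in these dimensions.

We build an $(r-1)$-connected $\Z$-space $B'$ from the same orbits of cells, each lowered by one dimension. The attaching map of a free orbit is an element of an ordinary homotopy group, here of degree at most $n-r-1\leq2r-2$. By Freudenthal's theorem, each stable attaching map comes from an unstable one. Put $B=\Sigma B'$.
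\end{proof}

The next lemma is the heart of the argument. The relation it uses between the reduced diagonal and the Hopf invariant is classical \cite{BS}.

\begin{lemma}\label{lem:hopf}
Let $B$ be an $r$-connected $\Z$-space of type K that is an equivariant suspension.
\begin{enumerate}[leftmargin=*]
\item If $\phi\in\pi^\Z_n(B)$ and $\delta(\phi)=0$, then $\phi=0$.
\item Every nonsingular form on $\Sigma^\infty B$ equals $\delta(\phi)$ for some $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(B\times B,B\vee B)$ is $(2r+1)$-connected. By the Blakers--Massey and Freudenthal theorems, $\pi_i(B\times B,B\vee B)\to\pi_i(\Sigma^\infty B\wedge B)$ is an isomorphism for $i\leq3r+1$, and so for $i\leq n+2$. By \eqref{eq:wang},
\begin{equation}\label{eq:bm}
\pi^\Z_{n+1}(B\times B,B\vee B)\cong\pi^\Z_{n+1}(\Sigma^\infty B\wedge B).
\end{equation}
For any $\Z$-space $E$, the map $\pi^\Z_{n+1}(E\vee E)\to\pi^\Z_{n+1}(E\times E)$ is onto. So the boundary map $\partial\colon\pi^\Z_{n+1}(E\times E,E\vee E)\to\pi^\Z_n(E\vee E)$ is injective.

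(1) Let $\nu\colon B\to B\vee B$ be the pinch map and let $\iota_1,\iota_2$ be the inclusions. There is a unique $h$ in the left side of \eqref{eq:bm} such that
\[
\partial h=\nu\phi-\iota_1\phi-\iota_2\phi .
\]
We claim that $h$ corresponds to $\delta(\phi)$. Write $C=C_\phi$. Extend a homotopy from the diagonal of $B$ to $\nu$ to a homotopy of the diagonal of $C$. The result is a map $(C,B)\to(C\times C,C\vee C)$. Restricting it to the cone on $S^n$ gives a class $h'\in\pi^\Z_{n+1}(C\times C,C\vee C)$ with $\partial h'=\nu\phi$. Since $\phi$ is null in $C$, the image of $h$ has the same boundary, and so it equals $h'$. After collapsing the wedges, this says that the reduced diagonal of $C$ factors as
\[
C\to S^{n+1}\xrightarrow{h}B\wedge B\to C\wedge C .
\]
Composing with $\sigma$ and $\rho\wedge\rho$ proves the claim.

If $\delta(\phi)=0$, it follows that $\nu\phi=\iota_1\phi+\iota_2\phi$. Hence $(f+g)\phi=f\phi+g\phi$ for all $f,g$ in the group $[B,B]$. Define $u\in[B,B]$ by $u+t=1$. Then $\phi=u\phi+t\phi=u\phi+\phi$, so $u\phi=0$. But $u$ induces the isomorphism $1-t$ on homology, so it is an equivalence. Thus $\phi=0$.

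(2) Given $\delta$, regard $\theta=(z\wedge1)\delta$ as an element of the left side of \eqref{eq:bm}. The inclusion of $B\vee B$ extends by $\theta$ to a map $C_{\partial\theta}\to B\times B$. By uniqueness, its two components together form the stable retraction $\rho$. So the off-diagonal components of $\delta(\partial\theta)$ are $\theta$ and its switch $(1\wedge z)\delta$. The diagonal components vanish, because both projections kill $\partial\theta$. Let $\phi$ be the image of $\partial\theta$ under the fold map. Then $\delta(\phi)=((z+z^*)\wedge1)\delta=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Leftrightarrow(2)$]
By Proposition~\ref{prop:obstruct}, (1) implies (2). Conversely, suppose that $f_\pm\colon A_K\to A_\pm$ exhibit $\delta_K$ as hyperbolic. Write $A_\pm=\Sigma^\infty B_\pm$ as in Lemma~\ref{lem:desusp}. The maps $B_\pm\to\Omega^\infty\Sigma^\infty B_\pm$ are $(2r+1)$-connected, and the equivariant cohomology of $\ol X_K$ vanishes above degree $n+1-r\leq2r$. By obstruction theory, the $f_\pm$ are represented by equivariant maps of spaces $\ol X_K\to B_\pm$.

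Now $\delta(f_\pm\phi_K)=(f_\pm\wedge f_\pm)\delta_K=0$. By Lemma~\ref{lem:hopf}(1), $f_\pm\phi_K=0$, so $f_\pm$ extends over $\ol M_K$. Passing to mapping tori gives maps $M_K\to Y_\pm=T(B_\pm)$, which we make inclusions. Each $Y_\pm$ is a homology circle with fundamental group $\Z$. The infinite cyclic cover of $Y_+\cup_{X_K}Y_-$ is simply connected and acyclic, so
\[
Y_+\cup_{X_K}Y_-\simeq S^1 .
\]
The space $Y_+\cup_{M_K}Y_-$ is obtained from this one by attaching $D^{n+2}\times S^1$ along a map homotopic to the projection. It is therefore homotopy equivalent to $S^{n+2}\times S^1$. Its fundamental class has Mayer--Vietoris boundary $[M_K]$, since the $Y_\pm$ are homology circles. By Lemma~\ref{lem:split}, both $(Y_\pm,M_K)$ are Poincar\'e pairs.

The knot $K$ is slice. For $n$ even this is \cite{Ker}. For $n$ odd, the splitting of the duality map in Lemma~\ref{lem:pd} makes the rational Blanchfield pairing hyperbolic, and \cite{Lev69} applies. So Lemma~\ref{lem:surgery} gives manifolds $W_\pm\simeq Y_\pm$ with boundary $M_K$. Attach $D^{n+1}\times D^2$ to $W_\pm$ along $D^{n+1}\times S^1\subset M_K$. The result is contractible with boundary $S^{n+2}$, so it is a ball, and $D^{n+1}\times0$ is a slice disc for $K$ in it. The union of these two discs has exterior $W_+\cup_{X_K}W_-\simeq S^1$. It is unknotted by Stallings' theorem \cite{Sta63}.
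\end{proof}

\section{A complete set of invariants}\label{sec:arith}

Let $(A,\delta)$ be a nonsingular form and let $R=[A,A]$. The homotopy groups of a $\Z$-spectrum of type K are modules of type K. By induction over cells, so is the group of maps between any two such spectra. In particular $R$ has type K, and $R_p$ is a finitely generated $\Z_p$-module.

\begin{lemma}\label{lem:lift}
Let $S$ be a ring with involution that has a central element $z$ with $z+z^*=1$. Hyperbolic idempotents lift modulo any nilpotent $*$-invariant ideal of $S$. They also lift from $R_p/\operatorname{rad}R_p$ to $R_p$.
\end{lemma}

\begin{proof}
Choose any lift $a$, and replace it by $a+z(1-a-a^*)$. Then $a+a^*=1$. The polynomial $P(x)=3x^2-2x^3$ satisfies $P(1-x)=1-P(x)$, so applying $P$ preserves this equation. Its iterates converge to an idempotent lift.
\end{proof}

\subsection{Rational and $p$-adic invariants}
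The ring $R\otimes\Q$ is the endomorphism ring of the rational chain complex of $A$, in the derived category of the principal ideal domain $\Q[t,t^{-1}]$. So it maps onto $\prod_i\End_\Lambda H_i(A;\Q)$ with nilpotent kernel. The involution exchanges the factors $i$ and $n+1-i$. For a knot of odd dimension, it acts on the middle factor as the adjoint for the Blanchfield pairing. Lemma~\ref{lem:lift} gives the following.

\begin{lemma}\label{lem:rational}
The ring $R_K\otimes\Q$ has a hyperbolic idempotent if and only if $n$ is even or the rational Blanchfield pairing of $K$ is hyperbolic.\qed
\end{lemma}

Take the homotopy category of $\Z$-spectra of type K, complete its morphism groups at $p$, and split idempotents. Call the result $\cK_p$. It is a Krull--Schmidt category with a duality $D$. For an indecomposable object $Y$, the ring $k_Y=\End(Y)/\operatorname{rad}$ is a finite field. If $Y$ occurs $m_Y$ times in $A$, then
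\[
R_p/\operatorname{rad}R_p\cong\prod_Y M_{m_Y}(k_Y),
\]
and the involution exchanges the factors of $Y$ and $DY$.

We recall the reduction modulo the radical from \cite{QSS}. For each $Y\cong DY$, fix a self-duality of $Y$ modulo the radical that is symmetric up to sign. Every nonsingular form then determines a nonsingular hermitian or skew-hermitian form of rank $m_Y$ over $k_Y$, for a possibly trivial involution of $k_Y$. This construction preserves orthogonal sums, and the adjoint involution of the resulting form is the given one on $M_{m_Y}(k_Y)$.

\begin{definition}
Let $w_Y(A,\delta)$ be the class of this form in the corresponding Witt group $W_Y$ of $k_Y$. Put $w_Y(K)=w_Y(A_K,\delta_K)$.
\end{definition}

By \eqref{eq:half}, the involution of $k_Y$ is nontrivial when $p=2$. So $W_Y$ is one of $0$, $\Z/2$, $(\Z/2)^2$ and $\Z/4$, and a form over $k_Y$ is hyperbolic exactly when its Witt class vanishes. By Proposition~\ref{prop:obstruct}, each $w_Y$ is a homomorphism on $\DC_n$. Lemma~\ref{lem:lift} gives the following.

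\begin{lemma}\label{lem:local}
The ring $R_p$ has a hyperbolic idempotent if and only if $w_Y(A,\delta)=0$ for all self-dual indecomposable $Y$ in $\cK_p$.\qed
\end{lemma}

\subsection{From local to global}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2)\Leftrightarrow(3)$]
Clearly (2) implies (3). Assume (3), and let $e_p\in R_p$ be the given idempotents.

The quotient of $R$ by its largest nilpotent ideal is semiprime. Its $\Z$-torsion ideal is finite, so it is semisimple and splits off as a direct factor. Write this quotient as $\ol R\times R'$, with $\ol R$ torsion free and $R'$ finite. The $e_p$ give a hyperbolic idempotent of $R'$. By Lemma~\ref{lem:lift}, it suffices to find one in $\ol R$. We keep the names $e$ and $e_p$ for the images of these idempotents.

The algebra $\mathcal A=\ol R\otimes\Q$ is a product of matrix algebras over number fields $\Q(\tau)$, where $\tau$ is the image of $t$. Each $\tau$ is a root of an integral polynomial with $f(1)=\pm1$, so $\tau\neq\pm1$. Since $t^*=t^{-1}$, the involution either exchanges two factors or acts nontrivially on the centre of a factor. Let $G$ be the algebraic group over $\Q$ consisting of the $g\in\mathcal A$ with $gg^*=1$ and with determinant $1$ in each factor. It is a product of restrictions of scalars of special linear and special unitary groups. The unitary groups are isotropic, because $e$ is hyperbolic. So $G$ is simply connected, and each of its $\Q$-simple factors has noncompact real points. By the strong approximation theorem \cite[Theorem 7.12]{PR}, $G(\Q)$ is dense in the finite adelic points of $G$.

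The algebra $\ol R_p\otimes\Q$ is a $*$-invariant direct factor of $\mathcal A\otimes\Q_p$, and it is the whole algebra for almost all $p$. We claim that $e_p=g_peg_p^{-1}$ in this factor, for some $g_p\in G(\Q_p)$. We may check this in one algebra $M_k(E)$ at a time. Here $E$ is a quadratic extension of a $p$-adic field, or a product of two copies of a $p$-adic field exchanged by the involution.

The two idempotents are decompositions $L\oplus L'$ and $L_p\oplus L_p'$ of a hermitian space over $E$ into lagrangians. They are conjugate, so $L\cong L_p$. Such an isomorphism, together with its inverse adjoint $L'\to L'_p$, is an isometry carrying one decomposition to the other. By Hilbert's Theorem 90, its determinant is $u/\ol u$ for some $u\in E^\times$. If $L$ is a faithful $E$-module, we correct the determinant by an automorphism of $L$ of determinant $u^{-1}$. Otherwise $e$ is central in $M_k(E)$, so $e_p=e$ there. This proves the claim.

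For almost all $p$ we have $e\in\ol R_p$, and for those primes we use $e_p=e$ and $g_p=1$. By strong approximation there is $g\in G(\Q)$ such that $gg_p^{-1}$ maps to a unit of $\ol R_p$ for every $p$. The hyperbolic idempotent $geg^{-1}\in\mathcal A$ then maps into $\ol R_p$ for every $p$. Since $\mathcal A/\ol R\cong\bigoplus_p(\ol R_p\otimes\Q)/\ol R_p$, it lies in $\ol R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc}(1)]
The conditions are necessary by Proposition~\ref{prop:obstruct}. For the rational pairing we also use that a stably hyperbolic linking form over $\Q[t,t^{-1}]$ is hyperbolic. This follows from the same reduction modulo the radical and Witt cancellation over fields.

Conversely, suppose that the conditions hold. By Lemmas~\ref{lem:rational} and~\ref{lem:local} there are hyperbolic idempotents $e\in R_K\otimes\Q$ and $e_p\in(R_K)_p$. We may take $e_p=e$ outside a finite set of primes. We will stabilise to make $e$ and $e_p$ conjugate at the remaining primes.

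Decompose each $H_i(A_K;\Q)$ into cyclic modules $\Q[t,t^{-1}]/(f^k)$ with $f$ irreducible. Only degrees $r+1\leq i\leq n-r$ occur. The ring $\Q[t,t^{-1}]/(f^k)$ contains a copy of its residue field $F$. Let $\cO$ be the subring generated by $t^{\pm1}$ and the integers of $F$. It is a torsion free module of type K, and $\End_\Lambda(\cO)=\cO$. Every idempotent of $\cO_p\otimes\Q$ lies in $\cO_p$, because the same is true for the integers of $F$.Realise a length one free resolution of $\cO$ by a $\Z$-spectrum with cells in dimensions $i$ and $i+1$. Its endomorphism ring maps onto $\cO$ with finite nilpotent kernel. Let $A'$ be the wedge of these spectra, one for each cyclic summand. Then $A'$ is rationally equivalent to $A_K$. In $\cK_p$ it is a sum of objects that remain indecomposable in the Krull--Schmidt category obtained from $\cK_p\otimes\Q$ by splitting idempotents.

Write $[e]$ for the class of the image of $e$ in the free abelian group on the indecomposables of that category. Both $[e]+D[e]$ and $[e_p]+D[e_p]$ equal $[A_K]$. So $[e]-[e_p]$ is a sum of terms $[Y]-[DY]$, where each $Y$ is a summand of $A'$ in $\cK_p$. Let $N$ bound the number of terms, for all $p$.

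On $H(A')^{\oplus N}$ consider the hyperbolic idempotent $\epsilon$ that projects onto the copies of $DA'$. In $\cK_p$, for each term $[Y]-[DY]$, choose a different copy of $H(A')$. On its orthogonal summand $H(Y)$, replace the projection onto $DY$ by the projection onto $Y$. This gives a hyperbolic idempotent $\epsilon_p$ with $[e\oplus\epsilon]=[e_p\oplus\epsilon_p]$. By the Krull--Schmidt theorem, these two idempotents are conjugate.

Both $A'$ and $DA'$ are $r$-connected. By Lemma~\ref{lem:desusp}, Lemma~\ref{lem:hopf}(2) and Proposition~\ref{prop:realise}, there is a stable knot $J$ with form $H(A')^{\oplus N}$. Now $J$ satisfies condition (2) of Theorem~\ref{thm:main}, and $K\#J$ satisfies condition (3). So both are doubly slice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc}(2)]
By Lemma~\ref{lem:rational}, $R_K\otimes\Q$ has a hyperbolic idempotent. Clear denominators, and then multiply by an integer that kills the torsion of $R_K$. We obtain $x\in R_K$ and an integer $N\geq1$ with $x+x^*=N$ and $xx^*=0$.

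Choose a symmetric Laurent polynomial $f$ with $f(1)=1$ that annihilates $R_K$. The ring $\cO=\Lambda/(f)$ is torsion free, has an involution, and contains $z$. Put
\[
S=\{(u,v)\in\cO\times\cO\mid u\equiv v \bmod N\},\qquad (u,v)^*=(\ol v,\ol u).
\]
Then $(v+Ns,v)\mapsto v+sx$ is a homomorphism $S\to R_K$ of rings with involution.

The equation $a\ol a+b\ol b=-1$ has a solution in $\cO/N$. Modulo an odd prime power it has a solution in integers. Modulo a power of $2$, take $b=0$ and $a=1+2cz$, where $c\in\Z[z\ol z]$ solves $c=-1-2c^2z\ol z$ to the required accuracy; such a $c$ is found by iteration.

The ring $\cO/N$ is finite, so $\SL_2(\cO/N)$ is generated by elementary matrices. Hence
\[
\begin{pmatrix}a&b\\ \ol b&-\ol a\end{pmatrix}
\]
lifts to a matrix $q\in\SL_2(\cO)$. We have $qq^*\equiv-1\bmod N$, where $q^*$ is the conjugate transpose. So $g=(q,-(q^*)^{-1})$ is an invertible matrix over $S$, and $gg^*=-1$. Its image over $R_K$ is an isometry from $\gamma=\delta_K\oplus\delta_K$ to $-\gamma$.

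The form of $K\#K\#K\#K$ is therefore isomorphic to $\gamma\oplus-\gamma$. This is hyperbolic, by the algebraic version of Zeeman's twist spinning \cite{Zee}: the maps $(1,1)$ and $(1,t)$ both kill the form, and together they are an equivalence. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Three families of non doubly slice knots}

\subsection{Knots with group $\Z$}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
Write $n+1=a+b$ with $a\geq2$ and $b-a\in\{1,2\}$. Let $\gamma\in\pi_b(S^a)$ be $\eta$ or $\eta^2$, so that it represents the nonzero element of the stable stem $\pi^s_{b-a}=\Z/2$.

For $i\geq1$, let $\zeta$ be a root of unity of order $2\cdot3^i$, and let $t$ act on $H=\Z[\zeta]$ by $\zeta$. This module has type K. The ring $H/2$ is a field, since $2$ is a primitive root modulo $3^i$. Let $B$ be a wedge of $a$-spheres $x_j$, indexed by the basis $1,\zeta,\zeta^2,\dots$ of $H$, and $b$-spheres $y_j$, indexed by the dual basis. Put
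\[
\phi=\sum_j[x_j,y_j]\in\pi_n(B).
\]
The mapping cone of $\phi$ is a connected sum of copies of $S^a\times S^b$, up to homotopy.

Let $t_0\colon B\to B$ act on the $x_j$ by the matrix of $\zeta$, and on the $y_j$ by its inverse transpose. It fixes $\phi$, by bilinearity of the Whitehead product. Define a second self-equivalence $s$, fixing all spheres not mentioned, as follows.
\begin{itemize}[leftmargin=*]
\item If $a\geq3$, let $s(y_1)=y_1+x_2\gamma$ and $s(y_2)=y_2+x_1\gamma$. Here $\gamma$ is a suspension of order two, so $[x_1,x_2\gamma]$ and $[x_2,x_1\gamma]$ both equal $[x_1,x_2]\circ\Sigma^{a-1}\gamma$, and they cancel.
\item If $a=2$, let $s(y_1)=y_1+x_1\gamma$. Here $[x_1,x_1\gamma]=0$, since Whitehead products in $S^2$ vanish unless both factors lie in $\pi_2$ \cite{HW}.
\end{itemize}
In both cases $s$ fixes $\phi$ and induces the identity on homology. Make $B$ a $\Z$-space using $t=t_0s$, and lift $\phi$ to $\pi^\Z_n(B)$ by \eqref{eq:wang}. The mapping torus of a self-equivalence of a Poincar\'e complex is a Poincar\'e complex. So Lemma~\ref{lem:pd} and Proposition~\ref{prop:realise} give a knot $K_i$ with $\ol X_{K_i}\simeq B$.

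Consider the extension of $\Lambda$-modules
\begin{equation}\label{eq:ext}
0\to H/2\to\pi_b(\Sigma^\infty B)\to H_b(B)\to0 .
\end{equation}
Its class lies in the coinvariants of $\Hom_\Z(H_b(B),H/2)=(H\otimes H)/2$. It is represented by $1\otimes\zeta+\zeta\otimes1$ if $a\geq3$, and by $1\otimes1$ if $a=2$. The invariant map $u\otimes v\mapsto u\ol v\in H/2$ sends these to $\zeta+\zeta^{-1}$ and $1$, both of which are nonzero. So \eqref{eq:ext} does not split, even after completion at $2$.

An idempotent of $(R_{K_i})_2$ acts as $0$ or $1$ on each of $H_a(B;\Z_2)$ and $H_b(B;\Z_2)$, because these modules have rank one over the local ring $H\otimes\Z_2$. The two values agree, since otherwise the idempotent would split \eqref{eq:ext}. Self-maps that are zero on homology form a nilpotent ideal, so the idempotent is $0$ or $1$.

Thus $Y_i=A_{K_i}$ is indecomposable in $\cK_2$, and $w_{Y_i}(K_i)$ is the class of a form of rank one, which is nonzero. The $Y_i$ have different homology, so $w_{Y_i}(K_j)=0$ for $j\neq i$. The result follows.
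\end{proof}

\subsection{Just outside the stable range}
The obstruction in the next proposition is Levine's \cite{Lev83}.

\begin{proposition}\label{prop:sharp}
Let $a\geq4$ and $n=3a-1$. There is an $n$-knot $K$ such that $\ol X_K$ is $(a-1)$-connected and $\delta_K$ is hyperbolic, but $K$ is not doubly slice.
\end{proposition}

In these dimensions, Theorem~\ref{thm:main} covers every knot with $\ol X_K$ $a$-connected.

\begin{proof}
Let $H=\Z[\zeta]$ with $\zeta$ of order $21$, and choose a basis $x_j$. Since $\zeta\cdot\zeta^4\cdot\zeta^{16}=1$, there is a nonzero $t$-invariant tensor $c=\sum c_{ijk}\,x_i\otimes x_j\otimes x_k$, which we may take to be symmetric if $a$ is even and alternating if $a$ is odd.

Let $B$ be a wedge of $a$-spheres $x_j$ with homology $H$. Let $P$ be a wedge of $(2a-1)$-spheres $y_j$ with the dual homology. Choose both to be double suspensions of $\Z$-spaces. The map given by $y_k\mapsto\sum c_{ijk}[x_i,x_j]$ commutes with $t$ up to homotopy, so it lifts to a class $w\in[P,B]$.

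Write $P=\Sigma P'$ and $B=\Sigma B'$. By \eqref{eq:wang}, the homology class $\sum y_k\otimes x_k$ comes from $\pi^\Z_{n-2}(P'\wedge B')$. Suspend a lift of it, and compose with the universal Whitehead product $\Sigma P'\wedge B'\to P\vee B$. This gives $\omega\in\pi^\Z_{n-1}(P\vee B)$.

The class $(w,1)\omega\in\pi_{n-1}^\Z(B)$ is additive in $w$. Its underlying class is $\pm\sum c_{ijk}[[x_i,x_j],x_k]$, which vanishes rationally by the Jacobi identity. Also $\pi_n(B)$ is finite, since the rational homotopy of $B$ lies in degrees $a,2a-1,3a-2,4a-3,\dots$. So $(w,1)\omega$ is torsion. The group of equivariant stable maps $P\to B$ is finite too. After replacing $w$ by a positive multiple, we may assume that $(w,1)\omega=0$ and that $w$ is stably trivial.

Put $X=B\cup_wCP$. In $X$ the Whitehead product $(w,1)\omega$ has a canonical nullhomotopy, coming from that of $w$. Together with a nullhomotopy in $B$, it defines $\phi\in\pi^\Z_n(X)$. The image of $\phi$ in $\pi_n(X,B)$ is the sum of the relative Whitehead products of the $2a$-cells with the dual $a$-spheres. So the cup product $H^a\times H^{2a}\to H^{3a}$ of $C_\phi$ is unimodular \cite{Jam}, and $C_\phi$ is a Poincar\'e complex. Its cubic form on $H^a$ is a nonzero multiple of $c$. Let $K$ be the knot given by Proposition~\ref{prop:realise}.

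As $w$ is stably trivial, some element of $R_K$ induces $1$ on $H_a$ and $0$ on $H_{2a}$. It is a hyperbolic idempotent modulo the nilpotent ideal of maps that vanish on homology. So $\delta_K$ is hyperbolic, by Lemma~\ref{lem:lift}.

Suppose that $K$ is doubly slice. The module $H^a(\ol X_K)$ is indecomposable, so it is pulled back from one of the slice disc exteriors, say $\ol W_+$. The fundamental class of $\ol M_K$ is fixed by $t$, so it maps to zero in the type K module $H_{3a}(\ol W_+)$. Then the cubic form vanishes, which is a contradiction.
\end{proof}

\subsection{Deep in the derived series}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
Let $\kappa\subset D^3$ be a trefoil arc, and define $(S^{n+2},J)=\partial((D^3,\kappa)\times D^n)$. This is a doubled disc knot, so it is doubly slice \cite[Theorem B]{Lev83}. Its group is the trefoil group $\pi=F\rtimes\Z$, with $F$ free of rank two. We have $H_1(X_J;\Lambda)=\Lambda/(t^2-t+1)$ and $H_2(X_J;\Lambda)=0$.

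Choose $1\neq g\in\pi^{(k)}$. As in \cite[\S5]{COT} and \cite[\S4]{OP}, consider the even hermitian matrix
\[
U=\begin{pmatrix}g-2+g^{-1}&1\\1&g-2+g^{-1}\end{pmatrix}.
\]
It is nonsingular over $\Z[\pi/\pi^{(k)}]$. By \cite[Theorem 1.8]{CS}, it is the kernel form of a normal cobordism, relative to the boundary, from the identity of $X_J$ to a $\Z[\pi/\pi^{(k)}]$-homology equivalence $X\to X_J$ that is an isomorphism on $\pi_1$. As in Proposition~\ref{prop:realise}, $X$ is the exterior of a knot $K$.

Free groups are residually nilpotent, so some term $F_c$ of the lower central series misses $g$. The group $\Gamma=\pi/F_c$ is poly-torsion-free-abelian, and $g$ has infinite order in it. For $|\omega|=1$, the matrix $U(\omega)$ obtained by setting $g=\omega$ has signature $-2$ on two thirds of the circle, and $0$ on the rest. By the computation in \cite[\S\S3--4]{OP}, the $L^{(2)}$ $\rho$-invariants of $M_K$ and $M_J$ over $\Gamma$ therefore differ by $\pm4/3$.

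It remains to show that this invariant vanishes for each of the two knots that is doubly slice. Let $W_\pm$ be the complementary slice disc exteriors. Their reduced $\Lambda$-homology modules sum to that of the knot. The first Alexander module is indecomposable, so it maps isomorphically to $H_1(W_+;\Lambda)$, say. Also $H_2(W_+;\Lambda)=0$.

Let $G$ be the commutator subgroup of $\pi_1(W_+)$. Then $F\to G$ is an isomorphism on $H_1$, and $H_2(G)=0$. By Stallings' theorem \cite{Sta65}, $F/F_c\cong G/G_c$. Hence $\pi\to\Gamma$ extends over $\pi_1(W_+)$. Since $W_+$ is a homology circle and $\Gamma$ is poly-torsion-free-abelian, the middle $L^{(2)}$-Betti number of $W_+$ over $\Gamma$ is zero; see \cite[Theorem 6.6]{CO} and \cite[\S3]{OP}. So the $L^{(2)}$-signature and the ordinary signature of $W_+$ both vanish, and hence so does the $\rho$-invariant.
\end{proof}

\section{The abelian obstructions of the knots $K_i$}

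Ruberman's invariants require a nontrivial character on the first homology of a cyclic branched cover or of the infinite cyclic cover. A knot with group $\Z$ has no such character. We now check the abelian obstructions.

Let $(C,\psi)$ be the Blanchfield complex of an $n$-knot. It is an $(n+2)$-dimensional symmetric Poincar\'e complex over $\Lambda$ whose homology is the reduced homology of $\ol X_K$. The knot is \emph{strongly algebraically doubly slice} \cite[\S5]{OP} if $(C,\psi)$ bounds two symmetric Poincar\'e pairs $f_\pm\colon C\to D_\pm$ such that $(f_+,f_-)$ is a chain equivalence and the image of each $f_\pm^*$ is closed under cup product.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
The two homology modules $H_a$ and $H_b$ of $C$ have projective dimension one, so $C$ is equivalent to the sum of their resolutions. Hence the ring of chain homotopy classes of self-maps of $C$ maps onto $\End_\Lambda(H_a)\times\End_\Lambda(H_b)$ with nilpotent kernel. The involution defined by $\psi_0$ exchanges the two factors. By Lemma~\ref{lem:lift}, $(1,0)$ lifts to a hyperbolic idempotent. Splitting it gives an equivalence $(f_+,f_-)\colon C\to D_+\oplus D_-$ with $f_\pm\psi_0f_\pm^*\simeq0$.

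Let $D$ be either of $D_\pm$, and let $T$ denote transposition on $H_*(D\otimes_\Lambda D)$. If $z$ acts on the first factor, then $z+TzT=1$. So these groups are cohomologically trivial $\Z[\Z/2]$-modules, and the hypercohomology spectral sequence for the group of symmetric structures on $D$ collapses. A symmetric structure on $D$ is thus determined by the chain homotopy class of its zeroth component; compare \cite[\S2]{Ors}.

It follows that $f_\pm$ kills $\psi$, and so extends to a symmetric pair. The union of the two pairs is contractible, so both are Poincar\'e by the argument of Lemma~\ref{lem:split}.

Finally, the cohomology of $C$ lies in degrees $a+1$ and $b+1$, and $2(a+1)>b+1$. So all cup products vanish. They also vanish in the ordinary reduced cohomology of $\ol X_{K_i}$, which is homotopy equivalent to a wedge of spheres.
\end{proof}

\end{document}
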